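\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\AR}{\operatorname{AR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Short Proofs of Optimality and Impossibility\\ in Strategyproof Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider deterministic strategyproof (SP) mechanisms that locate $k$ facilities for $n$ agents under the social-cost objective.
Lin [arXiv 2026] recently proved an optimality theorem for one facility and an impossibility theorem for several.
We give short, self-contained proofs of both.
For one facility in the Euclidean plane, the best approximation ratio is $\frac{\sqrt{2(n^2+1)}}{n+1}$ for odd $n\ge3$ and $\sqrt2$ for even $n\ge4$, and the coordinate-wise median attains it.
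Our proof uses no continuity theorem, no normalization of the mechanism, and no derivatives.
For $2\le k<n$ and $1<p<\infty$, no SP mechanism in $\ell_p^d$ with $d\ge2$ has a finite ratio.
Lin proved this for $d=2$ and, by a separate argument, for larger $d$ when two agents are interchangeable.
We replace the two arguments by a single dimension argument, which also removes the symmetry assumption.
\end{abstract}

\section{Introduction}

In strategyproof facility location, agents report where they are and a mechanism decides, without payments, where to open facilities~\cite{moulin,pt}.
No agent should be able to bring a facility closer by lying.
The basic question is how well such a mechanism can approximate the minimum total distance from the agents to their nearest facilities.

For one facility, the natural candidate is the coordinate-wise median (CM).
Goel and Hann-Caruthers~\cite{ghc} computed its ratio in the Euclidean plane and showed that no anonymous mechanism does better.
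Lin~\cite{lin26} extended the lower bound to all deterministic mechanisms.
That proof first obtains continuity from a theorem of Peters, van der Stel, and Storcken~\cite{pss}, and then convex menus and translation equivariance from results of Jia~\cite{jia}.
It next shows that the derivative matrices of the mechanism commute almost everywhere, and uses them to construct a coordinate frame in which a three-group rule agrees with CM.

For two facilities, a finite ratio is achievable on the line~\cite{pt} but not on a star~\cite{ft}.
Lin~\cite{lin26} ruled it out for any $2\le k<n$ in $\ell_p^2$, where $1<p<\infty$, by classifying the local behavior of a mechanism in the plane.
A second argument covers higher dimensions if two agents are interchangeable, and the general case was left open.
To our knowledge, these are the only previous proofs of the two theorems.
We show that neither the coordinate frame nor the planar classification is needed.

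\subsection{Our Contributions}

\begin{itemize}
\item \textbf{Single-facility optimality.}
We reprove that CM is optimal in the Euclidean plane for every $n\ge3$ (Theorem~\ref{thm:single}).
A unanimous two-agent rule without a dictator has outputs from which the two reports are seen at almost a right angle.
Adding two quadratic inequalities turns such an angle into an almost worst-case profile for a three-group rule.
These two steps replace all the analytic machinery above, and they work in every dimension $d\ge2$.
We also include a one-paragraph proof of the upper bound.

\item \textbf{Two-facility impossibility.}
We prove the impossibility for three agents in every smooth, strictly convex space of finite dimension $d\ge2$, with no symmetry assumption (Theorem~\ref{thm:two}).
If an agent can move a facility throughout a simplex of dimension less than $d$, then against other reports she can move it throughout a simplex of larger dimension.
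Full dimension makes her a dictator, and this happens for two different agents.

\item \textbf{Extension to multiple facilities.}
Lin's distant-agent reduction, which we reprove, carries the impossibility to all $2\le k<n$ (Theorem~\ref{thm:many}).
This contains all the impossibility theorems of~\cite{lin26} and answers the question about symmetry raised there.
\end{itemize}

\subsection{Related Work}

\paragraph{Single-Facility Location.}
We take from~\cite{lin26} the idea of splitting a smallest winning set to obtain three groups, and also the extremal profile.
Lemma~\ref{lem:right} is an approximate version of an earlier theorem of Lin~\cite{lin20}, which gives exact right angles for translation-invariant rules.
The absorbing points in its proof also appear, for symmetric rules, in the work of Jia~\cite{jia}, who proved that CM is optimal among anonymous mechanisms in every dimension.
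The exact mechanism for $\ell_\infty^d$ in~\cite{lin26} is a separate result, which we do not revisit.

\paragraph{Multiple-Facility Location.}
The menu and grouping properties in Section~\ref{sec:prelim} are standard; see Lu et al.~\cite{lu} and, for sliding, \cite{lin20}.
Fotakis and Tzamos~\cite{ft} analyzed a close pair of agents far from the others and propagated its outcome along the line.
Star-shaped local menus, the transfer of normal directions, propagation along rays, and the filling of a menu from an open cone are ideas of Lin~\cite{lin26}.
Section~\ref{sec:structure} and Lemma~\ref{lem:dictator} prove them in a streamlined form that needs no inequality specific to $\ell_p$.
The dimension argument in Lemma~\ref{lem:growth} is the new step.

\section{Preliminaries}\label{sec:prelim}

Let $X=(\mathbb R^d,\|\cdot\|)$, where $d\ge2$ and the norm is strictly convex and smooth, that is, differentiable away from zero.
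This includes $\ell_p^d$ for $1<p<\infty$.
A deterministic $k$-facility mechanism $f$ assigns to each profile $\mathbf x\in X^n$ a nonempty set of at most $k$ points.
Agent $i$ has cost $\dist(x_i,f(\mathbf x))$, and she is \emph{served} if this cost is zero.
The mechanism is \emph{strategyproof} (SP) if
\[
 \dist(x_i,f(\mathbf x))\le\dist(x_i,f(x_i',\mathbf x_{-i}))
 \qquad\text{for all }\mathbf x,\ i,\ x_i'.
\]
The social cost is the sum of the agents' costs.
The approximation ratio $\AR(f)$ is the least $\alpha\ge1$ such that the social cost is always at most $\alpha$ times the optimum, or $\infty$ if there is no such number.
We use three consequences of SP throughout.

\paragraph{Menus.}
Fix all reports but one.
The \emph{menu} $S$ of the remaining agent is the set of facilities that occur as her report varies.
By SP, her cost at report $x$ is $\dist(x,S)$.
Hence $S$ is closed, and it consists exactly of the reports at which she is served.
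If $x$ has a unique nearest point in $S$, that point is her nearest facility.

\paragraph{Sliding.}
If $y$ is a nearest point of a set $S$ to $x$, then it is the unique nearest point to each $x'\in[y,x)$.
Indeed, every $z\in S$ satisfies $\|x'-z\|\ge\|x-z\|-\|x-x'\|\ge\|x'-y\|$, and strict convexity allows equality throughout only for $z=y$.
Thus an agent who slides towards her nearest facility keeps that facility.

\paragraph{Grouping.}
Let a group of agents always submit one common report.
The resulting rule is SP when the group is viewed as a single agent.
Indeed, as the members switch from $x$ to $x'$ one by one, SP prevents the distance from $x$ to the output from decreasing.

\section{Single-Facility Location}\label{sec:single}

In this section the norm is Euclidean and the output is a point.
CM takes the median of each coordinate, choosing the lower one for even $n$.

\begin{theorem}[Lin~\cite{lin26}]\label{thm:single}
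Let $n\ge3$, $\beta=\lfloor n/2\rfloor/\lceil n/2\rceil$, and
\[
 \alpha_n=\sqrt{1+\beta^2}=
 \begin{cases}
 \frac{\sqrt{2(n^2+1)}}{n+1},&n\text{ odd},\\[3pt]
 \sqrt2,&n\text{ even}.
 \end{cases}
\]
Every deterministic SP single-facility mechanism in $\ell_2^2$ has approximation ratio at least $\alpha_n$, and CM is SP with ratio $\alpha_n$.
For two agents, ratio $1$ is attainable.
\end{theorem}

Because of sliding, only the directions from the output to the reports matter.
A \emph{pattern} of a rule is the tuple of unit vectors pointing from the output to the reports, at a profile where no report equals the output, or a limit of such tuples.
If an SP mechanism $f$ with finite ratio has the pattern $(u_1,\ldots,u_n)$, then
\begin{equation}\label{eq:pattern}
 \sum_i\lambda_i\le\AR(f)\sum_i\|\lambda_iu_i-z\|
 \qquad(\lambda_1,\ldots,\lambda_n>0,\ z\in X).
\end{equation}
For an actual profile with output $y$, slide the reports to $y+s\lambda_iu_i$ with $s>0$ small, and compare $y$ with the facility $y+sz$.
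The inequality then passes to limits.
We will find the pattern $(u,v)$ for two groups and $(u,-u,v)$ for three groups, with $u\perp v$ in both cases.

Call a two-agent rule $h$ \emph{unanimous} if $h(a,a)=a$ for all $a$.
If $h$ is also SP, then
\begin{equation}\label{eq:ball}
 \ip{a-y}{b-y}\le0\qquad\text{for }y=h(a,b).
\end{equation}
To see this, slide the second report to any $b'\in[y,b]$.
The output is still $y$, and the first agent could obtain $b'$ by reporting it.
So $y$ is the point of $[y,b]$ nearest to $a$, which gives~\eqref{eq:ball}.
The first lemma shows that this inequality is almost tight unless there is a \emph{dictator}, an agent whose report is always selected.

\begin{lemma}[Right angles]\label{lem:right}
A unanimous SP two-agent rule $h$ without a dictator has a pattern $(u,v)$ with $u\perp v$.
\end{lemma}
\begin{proof}
Suppose it has none.
We claim that if $h(a,b)=b$ for one report $a\ne b$, then $h(\cdot,b)$ is constant.
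Put the origin at $b$, let $M$ be the menu of the first agent against $b$, and assume $M\ne\{0\}$.
The origin is not isolated in $M$.
Otherwise $M$ would have a shortest nonzero vector $z$, and $h(\frac23z,0)=z$ would violate~\eqref{eq:ball}.

Let $K$ be the tangent cone of $M$ at $0$, the closed cone of all limits of $y_m/t_m$ with $y_m\in M$ and $t_m\downarrow0$.
It contains a unit vector because $0$ is not isolated.
It omits $a$, because $h(a,0)=0$ gives $2\ip ay\le\|y\|^2$ on $M$, and so $\ip a\cdot\le0$ on $K$.
Since $X\setminus\{0\}$ is connected, $K$ has a nonzero boundary point.
A point $w\notin K$ close to it has a nearest point $p\ne0$ in $K$.
After sliding $w$ towards $p$, this nearest point is unique.
Also $w-p\perp p$, because $K$ contains the ray through $p$.

Take $y_m/t_m\to p$ as above and set $z_m=h(t_mw,0)\in M$.
By SP,
\[
 \|w-z_m/t_m\|\le\|w-y_m/t_m\|\longrightarrow\|w-p\|.
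\]
Thus $z_m/t_m$ is bounded, and each of its limit points is a nearest point of $K$ to $w$.
Hence $z_m/t_m\to p$, and the directions of $w-p$ and $-p$ form an orthogonal pattern.
This contradiction proves the claim, which also holds with the agents exchanged.

Let $D_1=\{a:h(a,\cdot)\equiv a\}$ and $D_2=\{b:h(\cdot,b)\equiv b\}$.
If $y=h(a,b)$ differs from $a$, then sliding gives $h(a,y)=y$, so $y\in D_2$ by the claim.
Likewise, $y\ne b$ implies $y\in D_1$.
Both sets are therefore nonempty, as there is no dictator.
Any $a\in D_1$ and $b\in D_2$ satisfy $a=h(a,b)=b$, so $D_1=D_2=\{o\}$ for a single point $o$.
Then $h(a,b)=o$ whenever $a\ne b$, which violates~\eqref{eq:ball} for two close reports far from $o$.
\end{proof}

To pass to three agents, we make one leg of the right angle much shorter than the other and place the remaining agent almost opposite the long leg.

\begin{lemma}\label{lem:three}
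Let $H$ be an SP three-agent rule with $H(a,a,b)=H(a,b,a)=H(b,a,a)=a$ for all $a,b$.
Then $H$ has a pattern $(u,-u,v)$ with $u\perp v$.
\end{lemma}
\begin{proof}
Fix a report $b_0$ of the second agent.
The rule $H(\cdot,b_0,\cdot)$ is unanimous.
It has no dictator, since either agent can force the output $b_0$ by reporting it.
By Lemma~\ref{lem:right}, it has a sequence of profiles whose directions $(u_m,v_m)$ converge to an orthogonal pair $(u,v)$.
Put $\delta_m=|\ip{u_m}{v_m}|$, and choose positive $\varepsilon_m\to0$ with $\delta_m/\varepsilon_m\to0$.

For each $m$, slide the two reports towards the output until their distances from it have ratio $1:\varepsilon_m$.
With an origin and a unit of length that depend on $m$, we then have $H(u_m,b_0,\varepsilon_mv_m)=0$.
Set
\[
 w_m=u_m+\varepsilon_mv_m,\qquad z_m=H(u_m,-w_m,\varepsilon_mv_m).
\]
The second agent can obtain $0$ by reporting $b_0$, so $\|z_m+w_m\|\le\|w_m\|$.
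Inequality~\eqref{eq:ball} applies to the unanimous rule $H(\cdot,-w_m,\cdot)$.
These two facts read
\[
 \|z_m\|^2+2\ip{z_m}{w_m}\le0,\qquad
 \|z_m\|^2-\ip{z_m}{w_m}+\varepsilon_m\ip{u_m}{v_m}\le0.
\]
Adding twice the second to the first gives $3\|z_m\|^2\le2\varepsilon_m\delta_m$, so $\|z_m\|/\varepsilon_m\to0$.
The directions of $u_m-z_m$, $-w_m-z_m$, and $\varepsilon_mv_m-z_m$ therefore converge to $u$, $-u$, and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Suppose $f$ is SP and $\AR(f)<\alpha_n\le\sqrt2$.
Every partition of the agents into two nonempty groups gives an SP two-agent rule, which is unanimous because the ratio is finite.
This rule has a dictator.
Otherwise, apply~\eqref{eq:pattern} to the pattern from Lemma~\ref{lem:right}, with all $\lambda_i=1$ and with $z$ the unit vector of a larger group.
This would give $n\le\AR(f)\cdot\frac n2\sqrt2<n$.

Call the dictating group of each such partition \emph{winning}, and let $T$ be a winning group of smallest size $t$.
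A balanced partition shows that $t\le\lceil n/2\rceil$.
Also $t\ge2$, since a winning singleton forces $\AR(f)\ge n-1\ge2$.
Divide $T$ into nonempty groups $A$ and $B$, and let $C$ be the complement of $T$.
None of $A,B,C$ is winning, so the union of any two of them is.
Lemma~\ref{lem:three} thus gives a pattern of $f$ with $u$ on $A$, $-u$ on $B$, and $v\perp u$ on $C$.
In~\eqref{eq:pattern}, take $\lambda_i=t$ on $T$, $\lambda_i=n-t$ on $C$, and $z=(n-t)v$.
We obtain
\[
 t^2+(n-t)^2\le\AR(f)\cdot t\sqrt{t^2+(n-t)^2}.
\]
Since $(n-t)/t\ge\beta$, this gives $\AR(f)\ge\alpha_n$, a contradiction.

CM is SP, since in each coordinate a truthful agent receives the attainable value closest to her own.
Its upper bound is due to Goel and Hann-Caruthers~\cite{ghc}, and we give a direct proof.
Translate and reflect the axes so that the output is $0$ and an optimal facility $z$ has nonnegative coordinates.
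Define $\varphi_i$ by starting from $x_i/\|x_i\|$, or from $0$ if $x_i=0$, and lowering each coordinate that lies in $[-\beta,0]$ to $-\beta$.
Then $\ip{\varphi_i}{x_i}\ge\|x_i\|$.
According as zero, one, or two coordinates change, $\|\varphi_i\|^2$ is at most $1$, $1+\beta^2$, or $2\beta^2$, so $\|\varphi_i\|\le\alpha_n$.
At most $\lfloor n/2\rfloor$ reports are positive in each coordinate, so each coordinate of $\sum_i\varphi_i$ is at most $\lfloor n/2\rfloor-\beta\lceil n/2\rceil=0$.
Therefore
\[
 \alpha_n\sum_i\|x_i-z\|\ge\sum_i\ip{\varphi_i}{x_i-z}\ge\sum_i\|x_i\|.
\]
For $n=2$, always selecting the first report is SP and optimal.
\end{proof}

The lower-bound argument uses only $d\ge2$, so $\alpha_n$ is a lower bound in every such $\ell_2^d$.

\section{Two-Facility Location}\label{sec:two}

We return to a general smooth, strictly convex norm and treat three agents.
Write $\gap(\mathbf x)$ for the smallest of the three pairwise distances between their reports.
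Section~\ref{sec:many} reduces all cases $2\le k<n$ to the following statement.

\begin{theorem}\label{thm:two}
Let $\rho\ge1$.
No deterministic SP mechanism for three agents and two facilities in $X$ keeps every agent's cost at most $\rho\gap(\mathbf x)$ at every profile $\mathbf x$.
\end{theorem}

Assume that such a mechanism exists.
We first describe an agent's menu near the report of another agent.
We then enlarge these local menus, one dimension at a time, until two different agents are always served.

\subsection{Structural Lemmas}\label{sec:structure}

Let $J(u)$ be the gradient of the norm at $u\ne0$.
It depends only on the direction of $u$, and $\ip{J(u)}u=\|u\|$.
For $v\ne0$, strict convexity and smoothness give
\begin{equation}\label{eq:J}
\begin{aligned}
 \ip{J(u)}v\le0&\quad\Longrightarrow\quad\|u-v\|>\|u\|,\\
 \ip{J(u)}v>0&\quad\Longrightarrow\quad\|u-tv\|<\|u\|\ \text{ for small }t>0.
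\end{aligned}
\end{equation}
We need one calculus fact, of a kind familiar from flow invariance~\cite{brezis}.

\begin{lemma}\label{lem:monotone}
Let $S$ be a nonempty closed set, let $q\ne w$, and let $\eta>0$.
Suppose that each $x\in(q,w)$ with $0<\dist(x,S)<\eta$ has a nearest point $y\in S$ with $\ip{J(x-y)}{w-q}\ge0$.
Then $\min\{\eta,\dist(\cdot,S)\}$ is nondecreasing along the segment from $q$ to $w$.
\end{lemma}
\begin{proof}
Put $x_t=q+t(w-q)$ and $\psi(t)=\min\{\eta,\dist(x_t,S)\}$.
As $\psi$ is Lipschitz, it suffices to show $\psi'(t)\ge0$ at each $t\in(0,1)$ where the derivative exists.
If $\psi(t)\in\{0,\eta\}$, then $t$ is an extremum and $\psi'(t)=0$.
Otherwise take $y$ for $x_t$ as in the hypothesis.
The function $s\mapsto\|x_s-y\|$ touches $\psi$ from above at $t$, so $\psi'(t)=\ip{J(x_t-y)}{w-q}\ge0$.
\end{proof}

Name the agents $i,j,k$ in any order, and fix the report of $k$, the \emph{anchor}, at $a$.
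Let $S_i(q)$ be the menu of $i$ when $j$ reports $q$, and let $S_j(q)$ be the menu of $j$ when $i$ reports $q$.
Everything below also holds with $i$ and $j$ exchanged.
The cost bound gives
\begin{equation}\label{eq:dense}
 q\in S_i(q),\qquad \dist(x,S_i(q))\le\rho\|q-a\|\quad\text{for all }x\in X.
\end{equation}

For $q\ne a$, put $r(q)=\|q-a\|/(25\rho)$, a $\frac1{25}$-Lipschitz function of $q$.
If $i$ and $j$ both report within $4r(q)$ of $q$, they have the same unique nearest facility, which we call their \emph{shared facility}.
Indeed, all costs are then at most $8\rho r(q)$.
So one facility is within $8\rho r(q)$ of $a$, while any facility nearest to $i$ or $j$ is within $12\rho r(q)$ of $q$ and must be the other one.

For $q\ne a$, define the \emph{local menu} and its cone of \emph{normals} by
\begin{align*}
 L_i(q)&=\{z\in S_i(q):\|z-q\|\le r(q)\},\\
 N_i(q)&=\{u\ne0:\ip{J(u)}{z-q}\le0\text{ for all }z\in L_i(q)\}.
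\end{align*}
The next lemma shows that the normals are the directions in which $i$ can step away from $j$ while $j$ remains served.

\begin{lemma}[Local menus]\label{lem:local}
Let $q\ne a$.
\begin{enumerate}
\item[(a)] If $z\in S_i(q)$ and $\|z-q\|\le4r(q)$, then $[q,z]\subseteq S_i(q)$.
\item[(b)] If $0<\|x-q\|\le2r(q)$, then
\[
 x-q\in N_i(q)\iff q\in S_j(x)\iff q\text{ is a nearest point of }S_i(q)\text{ to }x.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $x\in(q,z)\setminus S_i(q)$, and let $y$ be the shared facility when $i$ reports $x$ and $j$ reports $q$.
It is a nearest point of $S_i(q)$ to $x$.
Since $x\in S_j(x)$, we have $\|y-q\|\le\|x-q\|$.
Hence $y$ remains the shared facility when $j$ slides to any $q'\in[y,q]$.
Since $q'\in S_i(q')$, it follows that $\|x-y\|\le\|x-q'\|$.
By~\eqref{eq:J}, $\ip{J(x-y)}{q-y}\le0$, and therefore $\ip{J(x-y)}{x-q}\ge\|x-y\|>0$.
Thus Lemma~\ref{lem:monotone} applies on $[q,z]$.
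The distance to $S_i(q)$ vanishes at $z$, so it vanishes on the whole segment.

For (b), suppose $x-q\in N_i(q)$.
By (a), the defining inequality extends to all $z\in S_i(q)$ within $4r(q)$ of $q$.
By~\eqref{eq:J}, each such $z\ne q$ is farther from $x$ than $q$ is.
All other menu points are more than $2r(q)$ away from $x$.
So $q$ is a facility when $i$ reports $x$ and $j$ reports $q$, which means $q\in S_j(x)$.
Next, if $q\in S_j(x)$, then $q$ is the shared facility at this profile, and hence a nearest point of $S_i(q)$ to $x$.
Finally, the third condition implies the first by (a) and~\eqref{eq:J}.
\end{proof}

A normal of one agent persists along its own ray, and there it constrains every menu of the other agent.

\begin{lemma}[Rays]\label{lem:ray}
Let $u\in N_i(q)$ and $w=q+tu$ with $t>0$, and suppose $\eta=\dist(a,[q,w])>0$.
\begin{enumerate}
\item[(a)] We have $u\in N_i(x)$ for every $x\in[q,w]$.
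\item[(b)] For every $b\in X$, the function $\min\{\eta,\dist(\cdot,S_j(b))\}$ is nondecreasing from $q$ to $w$.
In particular, $w\in S_j(b)$ implies $[q,w]\subseteq S_j(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), rescale $u$ so that $\|u\|\le r(x)/2$ for all $x\in[q,w]$.
Suppose $u\in N_i(x)$ at such a point $x$.
Lemma~\ref{lem:local}(b) gives $x\in S_j(x+u)$, and Lemma~\ref{lem:local}(a) gives $[x,x+u]\subseteq S_j(x+u)$.
By Lemma~\ref{lem:local}(b) again, $u\in N_i(x')$ for all $x'\in[x,x+u)$.
Finitely many such steps cover $[q,w]$.

For (b), let $x\in(q,w)$ have a nearest point $y\in S_j(b)$ with $0<\|x-y\|<\eta$, so that $a\notin[y,x]$.
By sliding, $y$ is a facility when $i$ reports $b$ and $j$ reports any $x'\in(y,x)$.
Thus $y\in S_i(x')$, and Lemma~\ref{lem:local}(b), with $x'$ close to $y$, gives $x-y\in N_j(y)$.
Part (a), applied to $j$, gives $x-y\in N_j(x)$.
On the other hand, for small $s>0$ we have $u\in N_i(x-su)$, so $x-su\in L_j(x)$ by Lemma~\ref{lem:local}(b).
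The definition of $N_j(x)$ now yields $\ip{J(x-y)}u\ge0$, and Lemma~\ref{lem:monotone} applies.
\end{proof}

Consequently, $j$ keeps her whole local menu when $i$ retreats from one of its points.

\begin{lemma}[Retreat]\label{lem:retreat}
If $z\in L_j(q)\setminus\{q\}$, then $q-z\in N_i(q)$.
Moreover, $L_j(q)\subseteq S_j(w)$ for every $w=q+t(q-z)$ with $t>0$ and $a\notin[q,w]$.
\end{lemma}
\begin{proof}
Since $\|q-z\|\le r(q)\le2r(z)$, Lemma~\ref{lem:local}(b) gives $q-z\in N_i(z)$.
Lemma~\ref{lem:ray} on $[z,q]$ shows that $q-z\in N_i(q)$, and that each menu $S_j(b)$ containing $q$ contains $z$.
As $z$ was arbitrary, each such menu contains all of $L_j(q)$.
Finally, $S_j(w)$ contains $w$, so it contains $q$ by Lemma~\ref{lem:ray}(b).
\end{proof}

\subsection{Lower Bounds in Every Dimension}

By \emph{a local menu of $j$} we mean a set $L_j(q)$ for any choice of the anchor $k\ne j$, her report $a$, and the point $q\ne a$.

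\begin{lemma}[Dimension growth]\label{lem:growth}
If some local menu of $j$ has more than one point, then some local menu of $j$ has nonempty interior.
\end{lemma}
\begin{proof}
Let $m$ be the largest dimension of a simplex $\Delta$ that lies in a local menu $L_j(q)$ and has $q$ as a vertex.
By Lemma~\ref{lem:local}(a), $m\ge1$.
Suppose $m<d$.
Shrink $\Delta$ towards $q$ until its diameter is at most $r(q)/4$, and let $A$ be its affine hull.

First, $L_j(q)\subseteq A$.
Otherwise take $z\in L_j(q)\setminus A$ and $w=q+t(q-z)\notin A$ with $t>0$ small.
Lemma~\ref{lem:retreat} gives $\Delta\subseteq L_j(w)$.
By Lemma~\ref{lem:local}(a), $L_j(w)$ contains the $(m+1)$-simplex $\conv(\Delta\cup\{w\})$, contrary to the choice of $m$.

Second, we translate the simplex so that $a\notin A$.
Choose $u\ne0$ such that $J(u)$ is orthogonal to $A-q$, for example a point outside $A$ minus its nearest point in $A$.
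Scale it so that $\|u\|\le r(q)/4$.
Since $L_j(q)\subseteq A$, we have $u\in N_j(q)$.
For $z\in\Delta\setminus\{q\}$, let $j$ report $b=z+u$ and let $i$ report $q$.
By~\eqref{eq:J}, $z$ is the unique nearest point of $A$ to $b$, and the points of $S_j(q)\setminus L_j(q)$ are more than $r(q)/2$ away from $b$.
So $z$ is the shared facility, and $\dist(q,S_i(b))=\|q-z\|$.
Apply Lemma~\ref{lem:ray}(b) on $[q,q+u]$ with $i$ and $j$ exchanged.
Here $\eta>\|q-z\|$, so
\[
 \dist(q+u,S_i(b))\ge\|q-z\|=\|(q+u)-b\|.
\]
Thus $b$ is a nearest point of $S_i(b)$ to $q+u$, and Lemma~\ref{lem:local}(b) gives $b\in S_j(q+u)$.
It follows that $\Delta+u\subseteq L_j(q+u)$.
The affine spaces $A$ and $A+u$ are disjoint because $\ip{J(u)}u>0$.
Replacing $(q,\Delta,A)$ by its translate if necessary, we may assume $a\notin A$.

Third, we change the anchor.
Take $z\in\Delta\setminus\{q\}$ and let $i$ retreat to $w=q+t(q-z)$.
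This ray lies in $A$ and so avoids $a$.
By Lemma~\ref{lem:retreat}, the menu of $j$ against the reports $w$ and $a$ contains $\Delta$ for every $t>0$.
Now regard $i$, at $w$, as the anchor.
The local menu of $j$ around $a$ is the part of this same menu within distance $\|a-w\|/(25\rho)$ of $a$.
For large $t$ it contains $\Delta$.
By Lemma~\ref{lem:local}(a), it then contains the $(m+1)$-simplex $\conv(\Delta\cup\{a\})$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:dictator}
If some local menu of $j$ has nonempty interior, then $j$ is served at every profile.
\end{lemma}
\begin{proof}
Let this menu be $L_j(q)$, with anchor $k$ at $a$.
Call a nonempty open cone with apex $q$ a \emph{sector} if it omits $a$.
A sector contains arbitrarily large balls, so by~\eqref{eq:dense} every menu $S_j(b)$ meets it arbitrarily far from $q$.

By Lemma~\ref{lem:retreat}, the cone $N_i(q)$ has nonempty interior.
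Since $d\ge2$, the set $q+N_i(q)$ contains a sector.
Lemma~\ref{lem:ray}(b) therefore gives $q\in S_j(b)$ for every $b$, and then Lemma~\ref{lem:local}(b) gives $N_i(q)=X\setminus\{0\}$.
By Lemma~\ref{lem:ray}(b) again, each $S_j(b)$ contains arbitrarily long segments running from $q$ into any given sector.
It is thus dense, and being closed it equals $X$.
So $j$ is served whenever $k$ reports $a$.

Now make $i$ the anchor, at any $b\ne a$.
The local menu of $j$ around $a$ is a whole ball, so the same argument shows that $j$ is served whenever $i$ reports $b$.
Changing the anchor once more, $j$ is served whenever $k$ reports any $a'\ne b$.
As $b\ne a$ was arbitrary, this covers every profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix any anchor $k$ at $a$, and let the other agents report $b\ne a$ and $c$, where $0<\|b-c\|\le r(b)/2$.
Each has the other's report in her menu, so their shared facility $y$ is within $\|b-c\|$ of both reports.
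It differs from at least one of them, say the report $q$ of agent $i$.
Then $L_j(q)$ contains the two points $q$ and $y$.
By Lemmas~\ref{lem:growth} and~\ref{lem:dictator}, agent $j\ne k$ is always served.
Repeating this with $j$ as the anchor gives a second agent who is always served.
But these two agents share a facility when their reports are distinct, close together, and far from the third report, so they cannot both be served.
\end{proof}

\section{Extension to Multiple Facilities}\label{sec:many}

We finish with the reduction of Lin~\cite{lin26}: surplus agents copy one report, and surplus facilities are used up by agents sent to infinity.

\begin{theorem}\label{thm:many}
Let $2\le k<n$, and let $X$ be a smooth, strictly convex normed space of finite dimension $d\ge2$, such as $\ell_p^d$ with $1<p<\infty$.
Every deterministic SP mechanism for $n$ agents and $k$ facilities in $X$ has infinite approximation ratio.
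\end{theorem}
\begin{proof}
Suppose $f$ is SP and $\rho=n\AR(f)$ is finite.
Fix a unit vector $e$.
For a positive integer $R$ and $\mathbf x\in X^3$, define
\[
 f_R(\mathbf x)=f(\underbrace{x_1,\ldots,x_1}_{n-k},x_2,x_3,Re,2Re,\ldots,(k-2)Re).
\]
By grouping, $f_R$ is SP.
With $k$ facilities one can serve the $k-2$ distant agents and any two of $x_1,x_2,x_3$, so the optimum is at most $n\gap(\mathbf x)$.
Every agent's cost is therefore at most $\rho\gap(\mathbf x)$, whatever $R$ is.
For fixed $\mathbf x$ and large $R$, the distant agents thus use $k-2$ distinct facilities of norm greater than $R/2$.

List $f_R(\mathbf x)$ as a $k$-tuple in the one-point compactification $X\cup\{\infty\}$, padding with $\infty$.
Take its limit along a nonprincipal ultrafilter on the positive integers, using the same ultrafilter for all profiles.
Let $F(\mathbf x)$ be the set of finite entries of the limit.
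It has at most two points by the previous paragraph, and at least one because the cost at $x_1$ stays bounded.
For every $z\in X$, the distance $\dist(z,f_R(\mathbf x))$ converges to $\dist(z,F(\mathbf x))$ along the ultrafilter.
Hence $F$ is SP and keeps every cost at most $\rho\gap(\mathbf x)$, contradicting Theorem~\ref{thm:two}.
\end{proof}

\section{Conclusion}

Both theorems follow from elementary properties of menus.
For one facility, it is enough to approach a single extremal pattern, and the mechanism never has to be identified with a median.
For several facilities, a local menu can always be enlarged to full dimension, so the plane and higher dimensions are handled together and no symmetry is required.

Two questions from~\cite{lin26} lie outside these arguments.
Is a finite ratio possible for several facilities under the $\ell_1$ or $\ell_\infty$ norm, where sliding can fail?
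Is it possible on the line for three or more facilities if anonymity is dropped?

\begin{thebibliography}{10}

\bibitem{brezis}
H.~Brezis.
On a characterization of flow-invariant sets.
\emph{Communications on Pure and Applied Mathematics}, 23, 1970.

\bibitem{ft}
D.~Fotakis and C.~Tzamos.
On the power of deterministic mechanisms for facility location games.
\emph{ACM Transactions on Economics and Computation}, 2(4), 2014.

\bibitem{ghc}
S.~Goel and W.~Hann-Caruthers.
Optimality of the coordinate-wise median mechanism for strategyproof facility location in two dimensions.
\emph{Social Choice and Welfare}, 61, 2023.

\bibitem{jia}
J.~Jia.
Strategyproof aggregation in Euclidean spaces: Rigidity and median optimality.
arXiv:2609.19394, 2026.

\bibitem{lin20}
J.~Lin.
Nearly complete characterization of 2-agent deterministic strategyproof mechanisms for single facility location in $L_p$ space.
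In \emph{COCOA}, 2020. Revised version: arXiv:2011.13133.

\bibitem{lin26}
J.~Lin.
Optimality and impossibility in multidimensional strategyproof facility location.
arXiv preprint, October 2026.

\bibitem{lu}
P.~Lu, X.~Sun, Y.~Wang, and Z.~A. Zhu.
Asymptotically optimal strategy-proof mechanisms for two-facility games.
In \emph{ACM Conference on Electronic Commerce}, 2010.

\bibitem{moulin}
H.~Moulin.
On strategy-proofness and single peakedness.
\emph{Public Choice}, 35, 1980.

\bibitem{pss}
H.~Peters, H.~van der Stel, and T.~Storcken.
Range convexity, continuity, and strategy-proofness of voting schemes.
\emph{Zeitschrift f\"ur Operations Research}, 38, 1993.

\bibitem{pt}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation}, 1(4), 2013.

\end{thebibliography}

\end{document}
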